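\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\opens}[1]{\mathcal{O}(#1)}
\newcommand{\KK}[1]{\mathsf{K}(#1)}
\newcommand{\Patch}{\mathsf{Patch}}
\newcommand{\Spec}{\mathbf{Spec}}
\newcommand{\Stone}{\mathbf{Stone}}
\newcommand{\cl}[1]{\mathbf{c}(#1)}
\newcommand{\op}[1]{\mathbf{o}(#1)}
\newcommand{\rel}[1]{\mathrel{#1}}
\newcommand{\is}{\vcentcolon\equiv}

\begin{document}

\title{The Patch Topology via Order-Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
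  Arrieta, Escard\'o and Tosun proved, in univalent foundations without resizing
  axioms, that the Scott continuous nuclei on a spectral locale form the frame
  of its Stone coreflection. We give a shorter and more elementary proof.
  A Scott continuous nucleus $j$ is replaced by the preorder $a \le j(b)$ on
  compact opens. Joins of nuclei then become transitive closures, and both the
  frame law and the universal property reduce to a few lines of calculation in a
  distributive lattice. The proof needs no Heyting implication, adjoint functor
  theorem, free Boolean algebra or Stone duality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The inclusion of the category $\Stone$ of Stone locales into the category $\Spec$
of spectral locales has a right adjoint, the \emph{patch} construction.
\citet{escardo99,escardo01} showed, by an argument valid in any topos, that the
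opens of $\Patch(A)$ can be taken to be the Scott continuous nuclei on $A$.
Building on \citet{te23}, \citet{aet24} proved this predicatively, that is, in
univalent type theory without resizing axioms; see also
\citet[Chapter~5]{tosun25}. Their proof treats nuclei as functions. It obtains
open nuclei from a predicative adjoint functor theorem, builds joins out of
finite composites of nuclei, and has to establish the nucleus laws and Scott
continuity for each of its constructions.

Here we prove the same theorem, from the same definitions and axioms, by treating
nuclei as relations. A Scott continuous nucleus $j$ is determined by the relation
$a \le j(b)$ between compact opens. The relations that arise are the
\emph{order-congruences}: the preorders that extend $\le$ and are compatible with
$\wedge$ and $\vee$. Once this has been checked, the rest of the proof simplifies
in four ways.
\begin{enumerate}
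  \item Meets of nuclei are intersections and joins are transitive closures.
    The relations live on a small type, so no question of size arises.
  \item The frame distributivity law follows by applying the map
    $x \mapsto (x \wedge a) \vee b$ to a finite chain.
  \item The open nuclei, and the values of the right adjoint needed for the
    universal property, are kernels of maps that preserve $\wedge$ and $\vee$.
    Such kernels are evidently order-congruences, so Heyting implication and the
    adjoint functor theorem are no longer needed.
  \item The mediating map in the universal property preserves binary meets
    because of a single identity, Equation~\eqref{eq:meet}.
\end{enumerate}

The ingredients are classical, and our contribution is the short predicative
proof obtained by combining them. The projection of chains in (2) is the device
of \citet{fn42} for lattice congruences. That congruence frames freely adjoin
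complements is well known; see \citet{frith87} and \citet{manuell15}. The closest
description to ours is that of \citet[\S2.8]{chen20}, from whom we take the term
\emph{order-congruence}. He presents the free adjunction of complements to a
$\kappa$-frame by a coverage, and identifies the ideals of the coverage with
order-congruences. Scott continuous nuclei go back to \citet{banaschewski88},
under the name \emph{finitary}, and we regard their correspondence with
congruences on compact opens as folklore. The decomposition of a nucleus into
closed and open ones is as in \citet[II.2.7]{johnstone82}. The formula for the
mediating map, and the idea of showing that it preserves joins by exhibiting a
right adjoint, are those of \citet[\S8.2]{aet24}. We do not assume any of these
results.

Sections~\ref{sec:foundations}--\ref{sec:spec-stone} recall the setting of
\citet{aet24} and prove the standard facts that we need. The proof itself has
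three steps. Section~\ref{sec:nuclei} translates nuclei into relations,
Section~\ref{sec:joins} shows that these form a frame, and
Section~\ref{sec:coreflection} shows that this frame is the coreflection.

\section{Foundations}\label{sec:foundations}

Our setting is Martin-L\"of type theory with universes, natural numbers, lists,
propositional truncation and univalence \citep{hott13}. Excluded middle, choice
and resizing are not assumed. The words ``there is'' and ``some'' denote
truncated existence, and we extract witnesses only when proving propositions.
Relations are proposition-valued.

\begin{convention}
  Fix a universe $\UU$. A type is \emph{small} if it is equivalent to a type in
  $\UU$, and we identify it with that type. A family is small if its index type
  is small, and a relation is small if its values are propositions in $\UU$.
\end{convention}

Like \citet{aet24}, we assume the following axiom. It is used only in
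Lemma~\ref{lem:criterion}.

\begin{definition}[Set replacement]
  \emph{Set replacement} is the assertion that a function from a small type to a
  set with small identity types has a small image.
\end{definition}

\section{Locales}\label{sec:locales}

\begin{definition}[Frames and locales]
  A \emph{frame} is a type in $\UU^+$ with a small partial order that has finite
  meets and joins of small families, and in which binary meets distribute over
  these joins. A \emph{frame homomorphism} preserves finite meets and small
  joins. A \emph{locale} $X$ is given by a frame $\opens{X}$ of \emph{opens}, and
  a \emph{continuous map} $f : X \to Y$ by a frame homomorphism
  $f^* : \opens{Y} \to \opens{X}$.
\end{definition}

We write $0$ and $1$ for the least and the greatest open. All joins below are
over small families. A family is \emph{directed} if it is inhabited and any two
of its members lie below some member.

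\begin{definition}[Scott continuous nucleus]
  A \emph{nucleus} on $X$ is a map $j : \opens{X} \to \opens{X}$ that preserves
  binary meets and satisfies $U \le j(U)$ and $j(j(U)) = j(U)$. It is \emph{Scott
  continuous} if it preserves directed joins. Nuclei are ordered pointwise.
\end{definition}

\begin{definition}[Compact opens and clopens]
  An open $U$ is \emph{compact} if, whenever it lies below a directed join, it
  lies below some member of the family. A locale is compact if its open $1$ is.
  An open $C$ is a \emph{clopen} if it has a complement $\neg C$, meaning that
  $C \wedge \neg C = 0$ and $C \vee \neg C = 1$.
\end{definition}

As in any distributive lattice, complements are unique and are preserved by
homomorphisms, the clopens are closed under finite meets and joins, and for
clopens $C$ and $C'$ we have
\begin{equation}\label{eq:complement}
  \neg(C \vee C') = \neg C \wedge \neg C',
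  \qquad\qquad
  U \wedge \neg C \le V \iff U \le V \vee C.
\end{equation}
We also use the elementary fact that left adjoints between posets preserve joins.

\section{Spectral and Stone locales}\label{sec:spec-stone}

\subsection{Spectral locales}

\begin{definition}[Spectral locales and maps]
  A locale $A$ is \emph{spectral} if the type $\KK{A}$ of its compact opens is
  small and closed under finite meets, and every open is the join of some
  directed family of compact opens. A continuous map $f$ of spectral locales is
  \emph{spectral} if $f^*$ preserves compact opens. These locales and maps form
  the category $\Spec$.
\end{definition}

\begin{lemma}\label{lem:spectral}
  If $A$ is spectral, then $\KK{A}$ is a sublattice of $\opens{A}$ containing $0$
  and $1$, and each open is the directed join of all the compact opens below it.
  Hence $U \le V$ holds as soon as every compact open below $U$ is below $V$.
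\end{lemma}
\begin{proof}
  The two clauses in the definition of a directed family show that $0$ is compact
  and that binary joins of compact opens are compact. So the compact opens below
  $U$ form a small directed family. Some subfamily of it has join $U$, and
  therefore so does the whole family.
\end{proof}

\begin{remark}[Perfect maps]
  The morphisms of $\Spec$ are often described as the \emph{perfect} maps, those
  for which the right adjoint $f_*$ of $f^*$ preserves directed joins. We do not
  use this description, but it is equivalent. By Lemma~\ref{lem:spectral}, the
  right adjoint sends $V$ to the join of the compact $a$ with $f^*(a) \le V$.
  For $a$ compact and $(V_i)$ directed, $a \le f_*(\bigvee_i V_i)$ says that
  $f^*(a) \le \bigvee_i V_i$, while $a \le \bigvee_i f_*(V_i)$ says that
  $f^*(a) \le V_i$ for some~$i$. So $f$ is perfect exactly when every $f^*(a)$ is
  compact.
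\end{remark}

\subsection{Stone locales}

\begin{definition}[Stone locales]
  A locale is \emph{Stone} if it is compact, the type of its clopens is small,
  and every open is the join of some directed family of clopens. Stone locales
  and continuous maps form the category $\Stone$.
\end{definition}

\begin{lemma}\label{lem:stone}
  Clopens of a compact locale are compact, and compact opens of a Stone locale
  are clopen. Hence $\Stone$ is a full subcategory of $\Spec$.
\end{lemma}
\begin{proof}
  Let a clopen $C$ of a compact locale lie below a directed join $\bigvee_i W_i$.
  Then $1 = \bigvee_i (W_i \vee \neg C)$, so $1 = W_i \vee \neg C$ for some $i$,
  and $C \le W_i$. In a Stone locale, a compact open is a directed join of
  clopens and so equals one of them. The last claim follows because clopens are
  closed under finite meets and preserved by frame homomorphisms.
\end{proof}

\begin{lemma}\label{lem:criterion}
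  Let $X$ be a compact locale with a small family $(B_i)_{i : I}$ of clopens such
  that every open is the join of some small subfamily. Then $X$ is Stone.
\end{lemma}
\begin{proof}
  For a list $s$ of indices, let $B_s$ be the corresponding finite join, which is
  a clopen. Passing to finite joins of a subfamily, we see that every open is a
  directed join of opens $B_s$. A clopen is compact, so it equals some $B_s$.
  Thus the clopens are the image of $s \mapsto B_s$. Equality of opens is small
  because the order is, so this image is small by set replacement.
\end{proof}

\section{Scott continuous nuclei as order-congruences}\label{sec:nuclei}

\begin{convention}
  From here on, $A$ is a fixed spectral locale, and the letters $a, b, x, y, z$
  range over the small distributive lattice $\KK{A}$.
\end{convention}

\begin{definition}[Order-congruence]
  An \emph{order-congruence} is a small transitive relation $R$ on $\KK{A}$ such
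  that
  \begin{enumerate}[label=(C\arabic*), leftmargin=4em]
    \item\label{C1} $a \le b$ implies $a \rel{R} b$;
    \item\label{C2} $a \rel{R} b$ implies $(a \wedge x) \rel{R} (b \wedge x)$ and
      $(a \vee x) \rel{R} (b \vee x)$.
  \end{enumerate}
\end{definition}

By \ref{C1} and transitivity, a string such as $x \le a \rel{R} b \le y$ gives
$x \rel{R} y$. Applying \ref{C2} twice shows that
\begin{equation}\label{eq:compatible}
  a \rel{R} b \text{ and } a' \rel{R} b'
  \quad\text{imply}\quad
  (a \wedge a') \rel{R} (b \wedge b') \text{ and }
  (a \vee a') \rel{R} (b \vee b').
\end{equation}
If a map $\varphi$ from $\KK{A}$ to a frame preserves binary meets and binary
joins, then the relation $\varphi(x) \le \varphi(y)$ is an order-congruence. We
call it the \emph{kernel} of $\varphi$.

\begin{theorem}\label{thm:dictionary}
  For a Scott continuous nucleus $j$ on $A$, let $a \rel{R_j} b$ mean
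  $a \le j(b)$. Then $j \mapsto R_j$ is an order isomorphism from the Scott
  continuous nuclei to the order-congruences, ordered by inclusion.
\end{theorem}
\begin{proof}
  The relation $R_j$ satisfies \ref{C1} because $b \le j(b)$, and is transitive
  because $j$ is monotone and idempotent. It satisfies \ref{C2} because
  $j(b) \wedge x \le j(b \wedge x)$ and $j(b) \vee x \le j(b \vee x)$.
  By Scott continuity, $j(U)$ is the directed join of the $j(b)$ with $b \le U$.
  Since $a$ is compact, the following therefore holds with $R = R_j$:
  \begin{equation}\label{eq:dictionary}
    a \le j(U) \iff a \rel{R} b \le U \text{ for some } b.
  \end{equation}
  With Lemma~\ref{lem:spectral}, this shows that $j \le k$ if and only if
  $R_j \subseteq R_k$.

  Conversely, given an order-congruence $R$, define $j(U)$ to be the join of all
  $a$ that satisfy the right-hand side of \eqref{eq:dictionary}. These $a$ form a
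  small downward closed subset of $\KK{A}$, which contains $0$ and is closed
  under binary joins by \eqref{eq:compatible}. So the join is directed, and
  \eqref{eq:dictionary} holds by compactness. The map $j$ is monotone, and we test
  the remaining inequalities on compact opens, using \eqref{eq:dictionary}.
  \begin{itemize}
    \item If $a \le U$, then $a \rel{R} a \le U$, so $a \le j(U)$.
    \item If $a \le j(j(U))$, then $a \rel{R} b \rel{R} b' \le U$ for some $b$ and
      $b'$, so $a \le j(U)$.
    \item If $a \le j(U) \wedge j(V)$, then $a \rel{R} b \le U$ and
      $a \rel{R} b' \le V$ for some $b$ and $b'$. Hence
      $a \rel{R} (b \wedge b') \le U \wedge V$ by \eqref{eq:compatible}, so
      $a \le j(U \wedge V)$.
    \item If $a \le j(\bigvee_i U_i)$ with $(U_i)$ directed, then
      $a \rel{R} b \le \bigvee_i U_i$ for some $b$. As $b$ is compact,
      $b \le U_i$ for some $i$, so $a \le j(U_i)$.
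  \end{itemize}
  Thus $j$ is a Scott continuous nucleus. Taking $U$ compact in
  \eqref{eq:dictionary} gives $R_j = R$.
\end{proof}

We now identify each Scott continuous nucleus with its order-congruence.

\section{Joins of order-congruences}\label{sec:joins}

\begin{theorem}\label{thm:frame}
  The order-congruences, and hence the Scott continuous nuclei on $A$, form a
  frame.
\end{theorem}
\begin{proof}
  The order-congruences form a type in $\UU^+$, and inclusion is a small partial
  order because $\KK{A}$ is small. The top element is the total relation, and
  binary meets are intersections.

  Let $(R_i)_{i : I}$ be a small family. A \emph{chain} for it is a finite
  sequence $x_0, \ldots, x_n$ in which, for each $k < n$, either
  $x_k \le x_{k+1}$ or $x_k \rel{R_i} x_{k+1}$ for some $i$. Let $a \rel{S} b$
  mean that there is a chain from $a$ to $b$. This relation is small, is
  transitive and satisfies \ref{C1}. It satisfies \ref{C2} because the maps
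  $(-) \wedge x$ and $(-) \vee x$ send chains to chains. It contains every $R_i$,
  and lies within every order-congruence that does so. Hence
  $S = \bigvee_i R_i$.

  For distributivity, it suffices to prove
  $R \cap \bigvee_i R_i \subseteq \bigvee_i (R \cap R_i)$. Let $a \rel{R} b$, let
  $a = x_0, \ldots, x_n = b$ be a chain for $(R_i)$, and put
  \[
    y_k \is (x_k \wedge a) \vee b.
  \]
  By \ref{C2}, the $y_k$ again form a chain for $(R_i)$. Each of its steps also
  belongs to $R$, since $y_k \le (a \vee b) \rel{R} b \le y_{k+1}$. As
  $a \le y_0$ and $y_n = b$, the sequence $a, y_0, \ldots, y_n$ is a chain from
  $a$ to $b$ for the family $(R \cap R_i)$.
\end{proof}

\begin{definition}[Patch locale]
  $\Patch(A)$ is the locale whose frame of opens is the frame of Scott continuous
  nuclei on $A$.
\end{definition}

Meets and joins are determined by the order, so this is the same locale as in
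\citet{aet24}. Its least open is the relation $\le$. An order-congruence $R$ is
the greatest open exactly when $1 \rel{R} 0$, for then
$x \le 1 \rel{R} 0 \le y$ for all $x$ and $y$.

\section{The patch is the coreflection}\label{sec:coreflection}

For an open $U$ of $A$, the map $V \mapsto U \vee V$ is a Scott continuous
nucleus, the \emph{closed nucleus} $\cl{U}$. For a compact open $b$, let $\op{b}$
be the kernel of $x \mapsto x \wedge b$; it plays the part of the open nucleus.
As relations,
\[
  x \rel{\cl{U}} y \iff x \le U \vee y,
  \qquad\qquad
  x \rel{\op{b}} y \iff x \wedge b \le y.
\]

\begin{lemma}\label{lem:counit}
  Setting $\varepsilon^*(U) \is \cl{U}$ defines a continuous map
  $\varepsilon : \Patch(A) \to A$.
\end{lemma}
\begin{proof}
  The relation $\cl{1}$ is total, and $\cl{U \wedge V} = \cl{U} \cap \cl{V}$ by
  distributivity. For a Scott continuous nucleus $j$, we have $\cl{U} \le j$ if
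  and only if $U \le j(0)$: in one direction evaluate at $0$, and in the other
  use $j(0) \vee V \le j(V)$. So $\varepsilon^*$ is a left adjoint and preserves
  joins.
\end{proof}

\subsection{The patch is a Stone locale}

\begin{lemma}\label{lem:basis}
  Let $R$ be an order-congruence.
  \begin{enumerate}
    \item\label{it:principal} $\cl{a} \cap \op{b} \subseteq R$ if and only if
      $a \rel{R} b$.
    \item\label{it:decompose} $R$ is the join of the $\cl{a} \cap \op{b}$ over all
      pairs with $a \rel{R} b$.
    \item\label{it:complement} $\op{a}$ is the complement of $\cl{a}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (\ref{it:principal}) The pair $(a,b)$ belongs to $\cl{a} \cap \op{b}$, which
  gives one direction. For the other, let $a \rel{R} b$, $x \le a \vee y$ and
  $x \wedge b \le y$. Then, by \ref{C2},
  \[
    x \;\le\; (a \wedge x) \vee y \;\rel{R}\; (b \wedge x) \vee y \;=\; y.
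  \]

  (\ref{it:decompose}) By (\ref{it:principal}), the upper bounds of this family
  are exactly the order-congruences that contain $R$.

  (\ref{it:complement}) By (\ref{it:principal}), $\cl{a} \cap \op{a}$ lies below
  every order-congruence. The chain $1 \rel{\op{a}} a \rel{\cl{a}} 0$ shows that
  $\cl{a} \vee \op{a}$ is the greatest one.
\end{proof}

\begin{theorem}\label{thm:patch-stone}
  The locale $\Patch(A)$ is Stone, and the map $\varepsilon$ is spectral.
\end{theorem}
\begin{proof}
  The union of a directed family $(R_i)$ of order-congruences is an
  order-congruence, so it is their join. If it relates $1$ to $0$, then so does
  some $R_i$. Hence $\Patch(A)$ is compact. By Lemma~\ref{lem:basis}, the
  $\cl{a} \cap \op{b}$ form a small family of clopens to which
  Lemma~\ref{lem:criterion} applies. Finally, $\varepsilon^*(a) = \cl{a}$ is
  clopen, and hence compact by Lemma~\ref{lem:stone}.
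\end{proof}

\subsection{The universal property}

The factorization through $\varepsilon$ does not require the domain to be Stone.

\begin{lemma}\label{lem:universal}
  Let $X$ be any locale, and let $f : X \to A$ be a continuous map such that
  $f^*(a)$ is clopen for every compact open $a$. Then there is exactly one
  continuous map $\bar f : X \to \Patch(A)$ with $\varepsilon \circ \bar f = f$.
\end{lemma}
\begin{proof}
  Write $d(a,b) \is f^*(a) \wedge \neg f^*(b)$. If $\varepsilon \circ \bar f = f$,
  then $\bar f^*$ sends $\cl{a}$ to $f^*(a)$, and so sends the complement $\op{b}$
  of $\cl{b}$ to $\neg f^*(b)$. Lemma~\ref{lem:basis}(\ref{it:decompose}) then
  forces
  \[
    \bar f^*(R) \;=\; \bigvee_{a \rel{R} b} d(a,b).
  \]
  This proves uniqueness. For existence, we take this formula as the definition
  of a monotone map $\bar f^*$.

  \emph{Joins.} For an open $V$ of $X$, let $R_V$ be the kernel of
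  $x \mapsto V \vee f^*(x)$. By \eqref{eq:complement}, $d(a,b) \le V$ if and only
  if $a \rel{R_V} b$. Therefore $\bar f^*(R) \le V$ if and only if
  $R \subseteq R_V$. So $\bar f^*$ is a left adjoint and preserves joins.

  \emph{Binary meets.} Let $a \rel{R} b$ and $a' \rel{S} b'$. By \ref{C1} and
  transitivity, both $R$ and $S$ relate $a \wedge a'$ to $b \vee b'$. Hence
  \begin{equation}\label{eq:meet}
    d(a,b) \wedge d(a',b') \;=\; d(a \wedge a',\, b \vee b')
    \;\le\; \bar f^*(R \cap S).
  \end{equation}
  Distributivity in $\opens{X}$ gives
  $\bar f^*(R) \wedge \bar f^*(S) \le \bar f^*(R \cap S)$, and monotonicity gives
  the reverse inequality.

  \emph{The triangle and the top element.} If $a \le U \vee b$, then
  $d(a,b) \le f^*(U)$ by \eqref{eq:complement}, so $\bar f^*(\cl{U}) \le f^*(U)$.
  Conversely, each $a \le U$ satisfies $a \rel{\cl{U}} 0$, and the opens
  $d(a,0) = f^*(a)$ with $a \le U$ have join $f^*(U)$. Thus
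  $\bar f^*(\cl{U}) = f^*(U)$. The case $U = 1$ shows that $\bar f^*$ preserves
  the top element. So $\bar f^*$ is a frame homomorphism, and
  $\varepsilon \circ \bar f = f$.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $A$ be a spectral locale and $X$ a Stone locale. Every spectral map
  $f : X \to A$ factors as $\varepsilon \circ \bar f$ for exactly one spectral map
  $\bar f : X \to \Patch(A)$:
  \[
    \begin{tikzcd}
      & \Patch(A) \arrow[d, "\varepsilon"] \\
      X \arrow[r, swap, "f"] \arrow[ur, dashed, "\bar f"] & A.
    \end{tikzcd}
  \]
  Consequently, $\Patch$ is right adjoint to the inclusion
  $\Stone \hookrightarrow \Spec$, with counit $\varepsilon$.
\end{theorem}
\begin{proof}
  Each $f^*(a)$ is compact, and hence clopen by Lemma~\ref{lem:stone}, so
  Lemma~\ref{lem:universal} applies. By Theorem~\ref{thm:patch-stone}, $\bar f$ is
  a continuous map between Stone locales, so it is spectral by
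  Lemma~\ref{lem:stone}. Thus $\varepsilon$ is a universal arrow from the
  inclusion to $A$, for every spectral locale $A$.
\end{proof}

\section{Summary and discussion}

Theorems~\ref{thm:frame}, \ref{thm:patch-stone} and~\ref{thm:main} together give
the main result of \citet{aet24} in full, with the same patch locale and the same
counit, and without resizing. The only substantial verification of the nucleus
laws is in Theorem~\ref{thm:dictionary}. After it, the only combinatorial objects
are finite chains of compact opens.

Two other routes to the coreflection are known.
\begin{enumerate}
  \item One can take the frame of ideals of the free Boolean algebra over
    $\KK{A}$, as in \citet{townsend97}. This rests on a construction of that
    algebra and on Stone duality, for which \citet{tosun25} gives a predicative
    treatment.
  \item One can present the patch by generators and relations, using entailment
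    relations as in \citet{cz00} or a coverage as in \citet{chen20}. This rests
    on a theorem that produces a frame from a presentation.
\end{enumerate}
In either case, the resulting frame must still be identified with the Scott
continuous nuclei in order to recover the theorem proved here. Our proof consists
of such an identification followed by the direct calculations of
Sections~\ref{sec:joins} and~\ref{sec:coreflection}, which take the place of the
general theory.

Unlike the proof of \citet{aet24}, ours has not been checked in a proof
assistant. It depends on having enough compact opens, so it does not address
their conjecture about stably compact locales.

\end{document}
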